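\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bM{{\mathbb M}}
\def\cC{\mathscr{C}}
\def\cL{\mathscr{L}}
\def\cS{\mathscr{S}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cN{{\cal N}}
\def\cV{{\cal V}}
\def\gF{{\mathfrak F}}
\def\sA{{\mathsf A}}
\def\sP{{\mathsf P}}
\def\sQ{{\mathsf Q}}
\def\sj{{\mathsf j}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal causality condition for localization observables on Cauchy surfaces and their sharp dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

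\begin{document}
\maketitle

\begin{abstract}
De Rosa and Moretti proved that coherent, absolutely continuous POVMs on the spacelike Cauchy surfaces of Minkowski spacetime obey a general form of Castrigiano's causality condition. We find the strongest conclusion that coherence allows, in every globally hyperbolic spacetime and without absolute continuity. POVMs given on any family of spacelike Cauchy surfaces extend coherently to all of them if and only if they satisfy a \emph{complete} causality condition. This condition is strictly stronger than theirs, already for two parallel hyperplanes and a two-dimensional Hilbert space. We also prove that every coherent family is the compression of a coherent, hence causal, family of projector valued measures. In Minkowski spacetime, a Poincar\'e covariant family has a covariant and absolutely continuous dilation of this kind.
\end{abstract}

\tableofcontents

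\section{Introduction}

\subsection{How much causality follows from localizability?}
Hegerfeldt's theorem \cite{He} rules out projectors as a causal description of the position of a relativistic particle of positive energy. One therefore assigns a normalized positive-operator valued measure (POVM) $\sA_S$ to each surface $S$ which represents space at an instant, and requires
\begin{equation}\label{GCC}
\sA_S(\Delta)\le \sA_{S'}(\Delta')\,,\qquad \Delta':=(J^+(\Delta)\cup J^-(\Delta))\cap S'\,.
\end{equation}
Castrigiano \cite{C17} formulated (\ref{GCC}) for the spacelike hyperplanes of Minkowski spacetime. For curved surfaces it is called the \emph{general causality condition} (GCC) by De Rosa and Moretti \cite{DM}. Their main theorem concerns POVMs given on all spacelike Cauchy surfaces of Minkowski spacetime. If these are absolutely continuous and \emph{coherent}, meaning that they agree where two surfaces overlap, then (\ref{GCC}) holds whenever $\Delta'$ is measurable.

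Later work enlarged the family of regions in Minkowski spacetime. Castrigiano \cite{C24} derived causality from normalization on all maximal achronal sets. Castrigiano, De Rosa and Moretti constructed such localizations from conserved currents, for the scalar boson \cite{CDM25} and for the electron \cite{CDM26}. In all these works the causal conclusion is of the form (\ref{GCC}). Two questions remain.

\emph{Is GCC everything that coherence implies about a given set of surfaces?} For ordinary probability measures, the analogue of (\ref{GCC}) characterizes causal transport between two surfaces \cite{EM} and along a foliation \cite{Mi}. But (\ref{GCC}) tests one state at a time, and so it is blind to noncommutativity.

\emph{Is unsharp causal localization always inherited from a sharp one?} The electron localization is the compression of the projector valued localization of the Dirac system \cite{C17,CDM26}. The examples of \cite{C24} are compressions of a projector valued measure (PVM) on the space of timelike lines. Naimark's theorem does not give a general answer. It treats each $\sA_S$ separately, and dilations of overlapping POVMs cannot in general be made compatible (see, e.g., \cite{AS}).

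We answer both questions. The results are as follows.
\begin{itemize}
\item[(1)] {\bf Theorem \ref{TCCC}}: \emph{In any globally hyperbolic spacetime, POVMs on a family of spacelike Cauchy surfaces extend to a coherent family on all such surfaces if and only if they satisfy the complete causality condition of Definition \ref{DCCC}.}\\
{\bf Corollary \ref{CGCC}}, {\bf Proposition \ref{PEX}}: \emph{This condition implies GCC, with no measurability proviso, and it is strictly stronger.}
\item[(2)] {\bf Theorem \ref{TDIL}}: \emph{Every coherent family of POVMs is the compression of a coherent family of PVMs. Thus (\ref{GCC}) is always the compression of an inclusion between projectors.}
\item[(3)] {\bf Theorem \ref{TCOV}}: \emph{In Minkowski spacetime, every Poincar\'e covariant coherent family is the compression of a covariant, absolutely continuous, coherent family of PVMs.}
\end{itemize}
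Item (1) contains the main theorem of \cite{DM}, and its converse part shows that the conclusion cannot be strengthened further.

Several ideas are borrowed. The use of the Bernal--S\'anchez extension theorem comes from \cite{DM}, and the reformulation of causality in Proposition \ref{PBASIC}(a) from \cite{C17}. Localizations are built from regular currents in \cite{DM,CDM25}, and measure valued causal currents appear in \cite{Mi}. Duality between fluxes and test functions is familiar from the transport of vector measures \cite{Ci}. Noncommutative causal functions, with a cone defined by a Dirac operator, were introduced in \cite{FE}.

\subsection{Structure of the paper}
Section \ref{SGEO} collects the geometric tools, and Section \ref{SGCC} proves GCC in general spacetimes. Section \ref{SCCC} is devoted to the complete causality condition. The two dilation theorems occupy Sections \ref{SDIL} and \ref{SCOV}. Section \ref{SDISC} discusses their meaning and their limits. Three technical proofs are deferred to the appendix.

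\subsection{General definitions, notations, and conventions}
Smooth means $C^\infty$. Hilbert spaces are complex, with inner product linear in the second entry. POVMs are defined on Borel sets, and we write $\sA(f):=\int f\,d\sA$. The measures $\langle\psi|\sA(\cdot)\psi\rangle$ on a manifold are regular, so a POVM is determined by its values on compact sets, or on $C_c$. We often use that projectors whose sum is at most $I$ are mutually orthogonal.

The real space of finite-rank selfadjoint operators on $\cH$ is denoted by $\gF$, and tensor products with $\gF$ are algebraic. For $F=\sum_a f_a\otimes\rho_a$ we put $\int\tr(F\,d\sA):=\sum_a\tr(\rho_a\sA(f_a))$. This number is nonnegative if $F\ge0$ pointwise.

\section{Causal structure of globally hyperbolic spacetimes}\label{SGEO}

\subsection{Cauchy surfaces and temporal functions}
Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $d+1\ge2$. Let $\cC$ be the family of its smooth spacelike Cauchy surfaces, and $\nu_S$ the volume measure of $S\in\cC$. We write $p\le q$ for $q\in J^+(p)$, and $J(K):=J^+(K)\cup J^-(K)$. Sets $K,K'$ are {\bf causally disjoint} if $J(K)\cap K'=\varnothing$.

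For a covector, $\xi\ge0$ means that $\xi(v)\ge0$ for all future-directed causal $v$. A {\bf Cauchy temporal function} is a smooth surjection $M\to\bR$ whose differential is strictly positive on these vectors and whose levels belong to $\cC$. We use three known facts.
\begin{itemize}
\item[(F1)] \cite{ON,BGP} The relation $\le$ is closed. For $K$ compact and $S\in\cC$, the sets $J^\pm(K)$ are closed and the sets $J^\pm(K)\cap J^\mp(S)$ are compact. An inextendible causal curve meets $S$ exactly once, and eventually stays outside $K$ in both directions.
\item[(F2)] (\cite{BS1} and Theorem 1.2 of \cite{BS2}) The family $\cC$ is nonempty, and every $S\in\cC$ is the zero level of a Cauchy temporal function $\tau_S$. Such a function is the first coordinate of a smooth splitting $M=\bR\times\Sigma$ with timelike lines $\bR\times\{x\}$.
\item[(F3)] (Theorem 1.1 and Remark 4.14 of \cite{BS2}) A compact acausal spacelike hypersurface with boundary, connected or not, is contained in some $S\in\cC$.
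\end{itemize}
Fix a Cauchy temporal function $\tau$ and its splitting, with projection $\varpi:M\to\Sigma$. Each $S\in\cC$ is the graph of a smooth function $t_S$ on $\Sigma$. The indicator function of $I^+(S)$ is denoted by $\theta_S$.

\begin{lemma}\label{LGEO}
\begin{itemize}
\item[(a)] Let $K_i\subset S_i\in\cC$ be finitely many pairwise causally disjoint compact sets. Then some $S\in\cC$ contains, for each $i$, a neighbourhood of $K_i$ in $S_i$.
\item[(b)] Let $S,S'\in\cC$ and let $K\subset S$ be compact. Then some $S''\in\cC$ contains $K$ and satisfies $t_{S''}=t_{S'}$ outside a compact set.
\item[(c)] Let $S'\in\cC$, let $K\subset I^-(S')$ be compact, and let $N$ be an open neighbourhood of $J^+(K)\cap J^-(S')$. Then there is $\varphi\in C_c^\infty(N)$ with $0\le\varphi\le1$, $\varphi=1$ on $K$, and $d\varphi\ge0$ on $J^-(S')$.
\end{itemize}
\end{lemma}
\begin{proof} See Appendix \ref{APP}. \end{proof}

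\subsection{Piecewise smooth surfaces}
For graphs $X,Y$ over $\Sigma$, let $X\vee Y$ and $X\wedge Y$ be the graphs of $\max(t_X,t_Y)$ and $\min(t_X,t_Y)$. Let $\cL$ be the lattice generated by $\cC$ under these operations. Each $X\in\cL$ lies in a finite union of members of $\cC$.

An inextendible causal curve meets $X\in\cL$ exactly once, passing from below $X$ to above $X$. Indeed, this holds in $\cC$, and the curve meets $X\vee Y$ at the later, and $X\wedge Y$ at the earlier, of its meetings with $X$ and $Y$. In particular $X$ is acausal.

Given $S_1,\dots,S_k\in\cC$, arrange the numbers $t_{S_i}(x)$ in nondecreasing order for each $x$. This defines the {\bf ordered surfaces} $Z_1,\dots,Z_k$. They belong to $\cL$, since $Z_r=\bigwedge_{|\lambda|=r}\bigvee_{i\in\lambda}S_i$. For each point $p$, the indices $r$ with $p\in Z_r$ form an interval, and there are as many of them as indices $i$ with $p\in S_i$.

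\section{Cauchy localizations and the general causality condition}\label{SGCC}

\begin{definition}
A {\bf Cauchy localization} on $\cH$ is a family $\sA=\{\sA_S\}_{S\in\cC}$ of normalized POVMs such that $\sA_S(\Delta)=\sA_{S'}(\Delta)$ for all Borel sets $\Delta\subset S\cap S'$. It is {\bf sharp} if each $\sA_S$ is a PVM, and {\bf absolutely continuous} if $\sA_S\ll\nu_S$ for each $S$.
\end{definition}

The spacelike Cauchy localization observables of \cite{DM} are the absolutely continuous Cauchy localizations of Minkowski spacetime, extended to the completed $\sigma$-algebras.

By coherence, the $\sA_S$ combine into one bounded POVM on any finite union of members of $\cC$. We denote it by $\sA$, and its restriction to $X\in\cL$ by $\sA_X$.

\begin{proposition}\label{PBASIC}
Let $\sA$ be a Cauchy localization and $X,Y\in\cL$.
\begin{itemize}
\item[(a)] $\sum_i\sA(\Delta_i)\le I$ for finitely many pairwise causally disjoint Borel sets $\Delta_i\subset S_i\in\cC$.
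\item[(b)] $\sA(X)=I$.
\item[(c)] $\sA(K)\le\sA(J(K)\cap Y)$ for compact $K\subset X$.
\item[(d)] Let $f:X\to\bR$ and $f':Y\to\bR$ be bounded Borel functions with $f(p)\le f'(q)$ whenever $q\in J(p)$. Then $\sA_X(f)\le\sA_Y(f')$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By regularity we may assume the $\Delta_i$ compact. By Lemma \ref{LGEO}(a) they are then disjoint subsets of one $S\in\cC$.

(b) Split $X$ into finitely many Borel pieces, each contained in a member of $\cC$. The pieces are causally disjoint, so (a) gives $\sA(X)\le I$ for all $X\in\cL$. Moreover $\sA(X\vee Y)+\sA(X\wedge Y)=\sA(X)+\sA(Y)$, because the indicator functions satisfy the same identity. Hence the normalized members of $\cL$ form a sublattice, which contains $\cC$.

(c) Splitting $K$ and $Y\setminus J(K)$ in the same way gives $\sA(K)+\sA(Y\setminus J(K))\le I=\sA(Y)$.

(d) If $K\subset\{f>c\}$ is compact, then $J(K)\cap Y\subset\{f'>c\}$. So (c) and regularity give $\sA(\{f>c\})\le\sA(\{f'>c\})$. Integrate over $c$, starting from a common lower bound of $f$ and $f'$.
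\end{proof}

The next lemma settles a point left open in \cite{DM}.

\begin{lemma}\label{LMEAS}
If $S,S'\in\cC$ and $\Delta\subset S$ is $\nu_S$-measurable, then $\Delta'$ is $\nu_{S'}$-measurable.
\end{lemma}
\begin{proof} See Appendix \ref{APP}. \end{proof}

\begin{corollary}\label{CGCC}
Every Cauchy localization satisfies (\ref{GCC}) for all Borel sets $\Delta$. An absolutely continuous one satisfies it for all $\nu_S$-measurable sets $\Delta$.
\end{corollary}
\begin{proof}
If $\Delta$ is Borel, then $\Delta'$ is a projection of a Borel subset of $S\times S'$, hence universally measurable. In the second case Lemma \ref{LMEAS} applies. In both cases $\sA_{S'}(\Delta')$ is defined by completion, and (\ref{GCC}) follows from Proposition \ref{PBASIC}(c) by regularity.
\end{proof}

\section{The complete causality condition}\label{SCCC}

\subsection{State valued test fields}
GCC compares the expectations of causal functions in a fixed state. We now let the state vary from point to point. For $\omega\in T_p^*M\otimes\gF$, write $\omega\succeq0$ if $\omega$ is a finite sum of terms $\xi\otimes\rho$ with $\xi\ge0$ and $\rho\ge0$.

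Let $\varnothing\ne\cS\subset\cC$. A {\bf test field} for $\cS$ is an expression
$$F=R\circ\tau+F_0+\sum_{i=1}^k\theta_{S_i}F_i\,,$$
where $S_i\in\cS$, $F_0,\dots,F_k\in C_c^\infty(M)\otimes\gF$, and $R\in C^\infty(\bR)\otimes\gF$ has compactly supported derivative. Thus $F$ equals $R(-\infty)$ in the far past, equals $R(+\infty)$ in the far future, and jumps by $F_i$ across $S_i$. Away from the $S_i$ its differential is
$$\delta F:=d\tau\otimes R'(\tau)+dF_0+\sum_{i=1}^k\theta_{S_i}\,dF_i\,.$$

\begin{definition}\label{DCCC}
A family $\{\sA_S\}_{S\in\cS}$ of normalized POVMs satisfies the {\bf complete causality condition} ({\bf CCC}) if
\begin{equation}\label{CCC}
\sum_{i=1}^k\int_{S_i}\tr(F_i\,d\sA_{S_i})\le\tr\big(R(+\infty)-R(-\infty)\big)
\end{equation}
for every test field with $\delta F\succeq0$ on $M\setminus\bigcup_iS_i$.
\end{definition}

In words, the expected jumps of a field which otherwise increases cannot exceed its total increase. Corollary \ref{CTWO} gives a simpler form for two surfaces. We denote by $\ell(F)$ the right-hand side of (\ref{CCC}) minus its left-hand side.

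\subsection{Conserved currents}
A {\bf causal current} is a real linear functional $\sj$ on continuous compactly supported one-forms such that $\sj(\omega)\ge0$ for $\omega\ge0$ and $\sj(d\varphi)=0$ for $\varphi\in C_c^\infty(M)$.

Every such form $\omega$ lies between $\pm\varphi\,d\tau$ for some $\varphi\in C_c^\infty(M)$. So the Riesz representation theorem gives $\sj(\omega)=\int\omega(v)\,dm$. Here $m$ is the Radon measure $\varphi\mapsto\sj(\varphi\,d\tau)$, and $v$ is a Borel field of future-directed causal vectors with $d\tau(v)=1$. This formula extends $\sj$ to bounded Borel forms of compact support. The {\bf flux} through $S\in\cC$ is
$$\sj_S(\varphi):=-\sj(\theta_S\,d\varphi)\,,\qquad\varphi\in C_c^\infty(M)\,.$$

\begin{lemma}\label{LCUR}
Let $\sj$ be a causal current.
\begin{itemize}
\item[(a)] $\sj_S$ is a positive Radon measure carried by $S$, and $m(S)=0$.
\item[(b)] For a Cauchy temporal function $\sigma$ and $\varphi\in C_c^\infty(M)$, the function $t\mapsto\sj_{\{\sigma=t\}}(\varphi)$ is bounded, and
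\begin{equation}\label{COAREA}
\sj\big(\varphi\,h(\sigma)\,d\sigma\big)=\int_\bR h(t)\,\sj_{\{\sigma=t\}}(\varphi)\,dt\,,\qquad h\in C_c^\infty(\bR)\,.
\end{equation}
The fluxes determine $\sj$.
\item[(c)] $\sj_S(S)\in[0,+\infty]$ does not depend on $S$, and $\sj_S=\sj_{S'}$ on $S\cap S'$.
\end{itemize}
\end{lemma}
\begin{proof} See Appendix \ref{APP}. \end{proof}

A {\bf system of currents} for $\{\sA_S\}_{S\in\cS}$ is a linear map $\gF\ni\rho\mapsto\sj^\rho$ such that, for $\rho\ge0$, $\sj^\rho$ is a causal current with $\sj^\rho_S=\tr(\rho\,\sA_S(\cdot))$ for all $S\in\cS$.

\begin{proposition}\label{PHB}
A family satisfying CCC has a system of currents.
\end{proposition}
\begin{proof}
Let $\Omega^1$ be the space of one-forms $h(\tau)d\tau+\omega$, with $h\in C_c^\infty(\bR)$ and $\omega$ bounded, Borel and compactly supported. In $E:=\Omega^1\otimes\gF$, let $E_+$ be the convex cone of elements which are $\succeq0$ outside finitely many members of $\cS$. Let $E_0$ be the subspace of all $\delta F$.

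By CCC applied to $\pm F$, the number $\ell(F)$ depends only on $\delta F$. So $\ell$ is a linear functional on $E_0$, nonnegative on $E_0\cap E_+$. Given $\omega\in\Omega^1$ and $\rho\in\gF$, choose $h\in C_c^\infty(\bR)$ and $\Pi\in\gF$ such that $\eta:=h(\tau)d\tau$ satisfies $\eta\pm\omega\ge0$, and $\Pi\pm\rho\ge0$. Then $\eta\otimes\Pi\in E_0$ and
$$\eta\otimes\Pi+\omega\otimes\rho=\tfrac12(\eta+\omega)\otimes(\Pi+\rho)+\tfrac12(\eta-\omega)\otimes(\Pi-\rho)\in E_+\,.$$
Hence $E=E_0+E_+$. By M.~Riesz's extension theorem, $\ell$ has a linear extension $\hat\ell$ to $E$ which is nonnegative on $E_+$.

Put $\sj^\rho(\omega):=\hat\ell(\omega\otimes\rho)$ for continuous compactly supported $\omega$, and let $\rho\ge0$. The test fields $\varphi\otimes\rho$ show that $\sj^\rho$ is a causal current. For $S\in\cS$, the test field $\theta_S\varphi\otimes\rho$ gives $\hat\ell(\theta_Sd\varphi\otimes\rho)=-\tr(\rho\,\sA_S(\varphi))$. It remains to show that this number equals $\sj^\rho(\theta_Sd\varphi)$.

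Let $\chi:\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi_\epsilon:=\chi(\tau_S/\epsilon)$. Choose $\varphi_1\in C_c^\infty(M)$ with $\varphi_1d\tau_S\pm d\varphi\ge0$, and $h\in C_c^\infty(\bR)$ with $h\ge1_{[0,1]}$. The form $(\theta_S-\chi_\epsilon)d\varphi$ lies between $\pm\kappa_\epsilon$, where $\kappa_\epsilon:=\varphi_1h(\tau_S/\epsilon)d\tau_S$. The functionals $\hat\ell(\cdot\otimes\rho)$ and $\sj^\rho$ are positive, and they agree on the continuous forms $\chi_\epsilon d\varphi$ and $\kappa_\epsilon$. So their values on $\theta_Sd\varphi$ differ by at most $2\sj^\rho(\kappa_\epsilon)$, which is $O(\epsilon)$ by (\ref{COAREA}).
\end{proof}

\begin{proposition}\label{PSYS}
A Cauchy localization has exactly one system of currents.
\end{proposition}
\begin{proof}
We first prove CCC for a Cauchy localization $\mu$ on $\bC$, that is, for coherent probability measures. Let $F$ be a real test field with $\delta F\ge0$ outside $S_1,\dots,S_k$, where we may assume $k\ge1$. For $p\in\bigcup_iS_i$ put
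$$n(p):=\#\{i:p\in S_i\}\,,\qquad s(p):=\sum_{i:\,p\in S_i}F_i(p)\,.$$
Along a future-directed causal curve through $p$, the left limit of $F$ is $F(p)$ and the right limit is $F(p)+s(p)$. On the ordered surface $Z_r$ define
$$f_r(p):=F(p)+\#\{l<r:p\in Z_l\}\,\frac{s(p)}{n(p)}\,,\qquad f_r^+(p):=f_r(p)+\frac{s(p)}{n(p)}\,.$$

Let $p\in Z_r$ and $q\in Z_{r+1}\cap J(p)$, so that $p\le q$. If $p=q$, then $f_r^+(p)=f_{r+1}(q)$. Otherwise $p\notin Z_{r+1}$ and $q\notin Z_r$, so $f_r^+(p)=F(p)+s(p)$ and $f_{r+1}(q)=F(q)$. A causal curve from $p$ to $q$ meets no $S_i$ between its endpoints, whence $f_r^+(p)\le f_{r+1}(q)$. Proposition \ref{PBASIC}(d) now gives $\mu_{Z_r}(f_r^+)\le\mu_{Z_{r+1}}(f_{r+1})$.

Following the lines $\bR\times\{x\}$, we also see that $f_1\ge R(-\infty)$ and $f_k^+\le R(+\infty)$. Therefore
$$\sum_i\mu_{S_i}(F_i)=\int s\,d\mu=\sum_r\mu_{Z_r}(f_r^+-f_r)\le R(+\infty)-R(-\infty)\,,$$
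which is CCC.

Now let $\sA$ be a Cauchy localization on $\cH$, and let $0\le\rho\in\gF$. The family $\tr(\rho\,\sA_S(\cdot))$ is a multiple of a Cauchy localization on $\bC$. By Proposition \ref{PHB}, it consists of the fluxes of a causal current $\sj^\rho$. This current is unique by Lemma \ref{LCUR}(b). Hence $\rho\mapsto\sj^\rho$ is additive and positively homogeneous, and it extends linearly to $\gF$.
\end{proof}

\subsection{CCC is necessary and sufficient}

\begin{theorem}\label{TCCC}
Let $(M,g)$ be globally hyperbolic and $\varnothing\ne\cS\subset\cC$. A family $\{\sA_S\}_{S\in\cS}$ of normalized POVMs extends to a Cauchy localization if and only if it satisfies CCC. In particular, every Cauchy localization satisfies CCC, and CCC implies GCC.
\end{theorem}
\begin{proof}
Assume CCC, and take the currents of Proposition \ref{PHB}. Since $\cS\ne\varnothing$, Lemma \ref{LCUR}(c) gives $\sj^\rho_S(S)=\tr\rho$ for all $S\in\cC$ and $\rho\ge0$. For a Borel set $\Delta\subset S$, the map $\rho\mapsto\sj_S^\rho(\Delta)$ is linear and lies between $0$ and $\tr\rho$ when $\rho\ge0$. So it equals $\tr(\rho\,\sA_S(\Delta))$ for a unique operator $0\le\sA_S(\Delta)\le I$. These operators form normalized POVMs which extend the given family. They are coherent by Lemma \ref{LCUR}(c), and GCC follows from Corollary \ref{CGCC}.

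Conversely, let $\sA$ be a Cauchy localization with currents $\sj^\rho$. Let $F$ be a test field with $\delta F\succeq0$ outside the $S_i$. All the operators occurring in $F$ are supported in one finite-dimensional subspace, with projector $\Pi$. Let $m$ be the measure associated with $\sj^\Pi$.

For $\rho=\Pi\rho\Pi$ we have $-\|\rho\|\Pi\le\rho\le\|\rho\|\Pi$. Hence $\sj^\rho(\omega)=\int\omega(v_\rho)\,dm$ for a vector field $v_\rho$ with $|d\tau(v_\rho)|\le\|\rho\|$ almost everywhere. Using a basis, we choose $v_\rho$ linear in $\rho$. A countable dense set of positive operators then shows that, at $m$-almost every point, $v_\rho$ is zero or future-directed causal for all $\rho\ge0$ simultaneously.

Define a pairing by $\langle\xi\otimes\rho,v\rangle:=\xi(v_{\Pi\rho\Pi})$. Since $m(S_i)=0$, we have $\langle\delta F,v\rangle\ge0$ almost everywhere. Letting $\varphi\uparrow1$ in (\ref{COAREA}) gives $\sj^\rho(h(\tau)d\tau)=\tr\rho\int h\,dt$. Together with conservation and the definition of flux, this yields
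$$\ell(F)=\int\langle\delta F,v\rangle\,dm\ge0\,.\qedhere$$
\end{proof}

\begin{remark}
The theorem shows that CCC does not depend on $\tau$. The extension it provides is not claimed to be absolutely continuous. In Minkowski spacetime, however, convolving the currents with a mollifier produces absolutely continuous Cauchy localizations $\sA^\epsilon$. Since $m(S)=0$, dominated convergence gives $\sA^\epsilon_S(\varphi)\to\sA_S(\varphi)$ weakly for all $S$ and all $\varphi\in C_c^\infty(M)$. So even within the class of \cite{DM}, every consequence of coherence that is closed under such limits follows from CCC.
\end{remark}

\subsection{Two surfaces: CCC is strictly stronger than GCC}

\begin{corollary}\label{CTWO}
Let $S,S'\in\cC$ with $S'\subset I^+(S)$. Normalized POVMs $\sA_S,\sA_{S'}$ belong to a common Cauchy localization if and only if
\begin{equation}\label{TWO}
\int_S\tr(F\,d\sA_S)\le\int_{S'}\tr(F\,d\sA_{S'})
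\end{equation}
for every bounded $F\in C^\infty(M)\otimes\gF$ with $dF\succeq0$ on $I^+(S)\cap I^-(S')$.
\end{corollary}
\begin{proof}
Assume CCC. Adding a constant, we may suppose $F\ge0$. For compact $K\subset S$, take $\varphi$ from Lemma \ref{LGEO}(c). Between the surfaces, $d(\varphi F)=\varphi\,dF+d\varphi\otimes F\succeq0$. CCC for the test field $(\theta_S-\theta_{S'})\varphi F$ gives $\int_K\tr(F\,d\sA_S)\le\int_{S'}\tr(F\,d\sA_{S'})$. Let $K\uparrow S$.

Conversely, let $R\circ\tau+F_0+\theta_SF_1+\theta_{S'}F_2$ be a test field as in Definition \ref{DCCC}. Then (\ref{TWO}) applies to $G:=R\circ\tau+F_0+F_1$. Monotonicity along the lines $\bR\times\{x\}$ gives $F_1\le G-R(-\infty)$ on $S$ and $F_2\le R(+\infty)-G$ on $S'$. Integrating and adding gives (\ref{CCC}).
\end{proof}

For $F=f\otimes|\psi\rangle\langle\psi|$, inequality (\ref{TWO}) follows from GCC as in Proposition \ref{PBASIC}(d). So GCC is the exact condition for such a pair of surfaces when $\dim\cH=1$. This fails in every higher dimension of $\cH$.

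In four-dimensional Minkowski spacetime let $S=\{x^0=0\}$ and $S'=\{x^0=3/2\}$. Let $B_\pm\subset S$ and $B'_\pm\subset S'$ be the closed balls of radius $1/50$ with spatial centres $(\pm1,0,0)$ and $(0,\pm1,0)$, respectively. Let $z_\pm$ and $x_\pm$ be the spectral projectors of the Pauli matrices $\sigma_z$ and $\sigma_x$ on a subspace $\bC^2\subset\cH$.

\begin{proposition}\label{PEX}
Every Cauchy localization on $\cH$ satisfies
\begin{equation}\label{WIT}
\sum_{a=\pm}\tr\big(z_a\,\sA_S(B_a)\big)+\sum_{b=\pm}\tr\big(x_b\,\sA_{S'}(B'_b)\big)\le2+\sqrt2\,.
\end{equation}
There are absolutely continuous normalized POVMs $\sA_S,\sA_{S'}$ which satisfy GCC in both directions and for which the left-hand side equals $4$.
\end{proposition}
\begin{proof}
On $S''=\{x^0=3/4\}$, the regions of influence of $B_+$ and $B_-$ are balls of radius $0.77$ whose centres are at distance $2$. So they are disjoint, and the same holds for $B'_\pm$. Hence $S''$ has a Borel partition into four sets $E_{ab}$ with
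$$J(B_a)\cap S''\subset E_{a+}\cup E_{a-}\,,\qquad J(B'_b)\cap S''\subset E_{+b}\cup E_{-b}\,.$$
By Corollary \ref{CGCC}, the left-hand side of (\ref{WIT}) is at most $\sum_{a,b}\tr((z_a+x_b)\sA(E_{ab}))$. Since $z_a+x_b\le(1+1/\sqrt2)(z_++z_-)$, this sum is at most $2+\sqrt2$.

For the second claim, let $u_a$ and $u'_b$ be the uniform probability measures on the balls. Put $\sA_S:=u_+\,(I-z_-)+u_-\,z_-$ and $\sA_{S'}:=u'_+\,(I-x_-)+u'_-\,x_-$. The left-hand side of (\ref{WIT}) is then $4$. As $\sqrt2+2/50<3/2$, every point of $B_+\cup B_-$ precedes every point of $B'_+\cup B'_-$. So for each $\Delta$, either $\sA_S(\Delta)=0$ or $\sA_{S'}(\Delta')=I$. The same holds with the surfaces exchanged.
\end{proof}

The number $2+\sqrt2$ is the familiar bound for jointly measurable qubit observables (see \cite{CHT}). In this geometry coherence forces a joint measurability which GCC between $S$ and $S'$ does not detect.

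\section{Sharp dilations of Cauchy localizations}\label{SDIL}
We first dilate finitely many surfaces at once. They cut spacetime into cells, and we attach to each cell a unitary operator from its past boundary to its future boundary.

\begin{lemma}\label{LFIN}
Let $\sA$ be a Cauchy localization on $\cH$, let $S_1,\dots,S_k\in\cC$, and put $\Omega:=\bigcup_iS_i$. There are an isometry $V:\cH\to\cK$ and a bounded POVM $\sP$ on $\Omega$, acting in $\cK$, such that $V^*\sP(\cdot)V=\sA$ on $\Omega$ and the restriction of $\sP$ to each $S_i$ is a normalized PVM.
\end{lemma}
\begin{proof}
Naimark's theorem \cite{Pa} gives a PVM $\sQ$ on $\Omega$, acting in a space $\cN$, and a bounded operator $W:\cH\to\cN$ with $W^*\sQ(\cdot)W=\sA$. Choose a cardinal $\kappa\ge\max(\dim\cN,|\Omega|)$. Add to $\cN$ the summand $\ell^2(\Omega)\otimes\ell^2(\kappa)$, on which $\sQ$ acts by indicator functions. Then, for every nonempty Borel set $\Delta$, the orthogonal complement of $\sQ(\Delta)W\cH$ in $\sQ(\Delta)\cN$ has dimension $\kappa$.

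For a nonempty proper subset $\lambda\subset\{1,\dots,k\}$, put $X_\lambda:=\bigvee_{i\in\lambda}S_i$ and $Y_\lambda:=\bigwedge_{i\notin\lambda}S_i$. Let $c_\lambda^-$ and $c_\lambda^+$ be the parts of $X_\lambda$ and $Y_\lambda$ over the set $\{t_{X_\lambda}<t_{Y_\lambda}\}$. Replacing $c_\lambda^+$ by $c_\lambda^-$ turns $Y_\lambda$ into $X_\lambda\wedge Y_\lambda$. So $\sA(c_\lambda^-)=\sA(c_\lambda^+)$ by Proposition \ref{PBASIC}(b). The map $\sQ(c_\lambda^-)W\psi\mapsto\sQ(c_\lambda^+)W\psi$ is therefore isometric. By the choice of $\kappa$, it extends to a unitary $u_\lambda:\sQ(c_\lambda^-)\cN\to\sQ(c_\lambda^+)\cN$.

The ordered surfaces satisfy
$$Z_r\setminus Z_{r+1}=\bigsqcup_{|\lambda|=r}c_\lambda^-\,,\qquad Z_{r+1}\setminus Z_r=\bigsqcup_{|\lambda|=r}c_\lambda^+\,.$$
Define a unitary $U_r:\sQ(Z_r)\cN\to\sQ(Z_{r+1})\cN$ as the identity on $\sQ(Z_r\cap Z_{r+1})\cN$ and as $u_\lambda$ on each $\sQ(c_\lambda^-)\cN$ with $|\lambda|=r$. Put
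$$\cK:=\sQ(Z_1)\cN\,,\qquad V:=\sQ(Z_1)W\,,\qquad T_r:=U_{r-1}\cdots U_1\,.$$
Then $V$ is an isometry and $T_rV=\sQ(Z_r)W$. The PVMs $T_r^*\sQ(\cdot)T_r$ on $Z_r$ agree on the overlaps $Z_r\cap Z_{r+1}$. The indices $r$ with $p\in Z_r$ form an interval, so they agree on all overlaps. They thus define a POVM $\sP$ on $\Omega$ with $V^*\sP(\cdot)V=\sA$.

Fix $i$ and put $B:=I^-(S_i)$. If $i\notin\lambda$, then $c_\lambda^-\subset B$ and $c_\lambda^+\subset B\cup S_i$. If $i\in\lambda$, then $c_\lambda^-$ misses $B$ and $c_\lambda^+$ misses $B\cup S_i$. The definition of $U_r$ therefore gives
$$\sP(Z_r\cap B)=\sP(Z_{r+1}\cap B)+\sP\big(S_i\cap Z_{r+1}\setminus Z_r\big)\,.$$
Also $Z_1\subset B\cup S_i$ and $Z_k\cap B=\varnothing$. Summing over $r$, we obtain
$$I=\sP(S_i\cap Z_1)+\sum_{r=1}^{k-1}\sP\big(S_i\cap Z_{r+1}\setminus Z_r\big)\,.$$
The sets on the right partition $S_i$, and $\sP$ is projector valued on each of them. The summands are thus orthogonal projectors with mutually orthogonal ranges, so $\sP$ is a normalized PVM on $S_i$.
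\end{proof}

\begin{theorem}\label{TDIL}
Let $\sA$ be a Cauchy localization on $\cH$ in a globally hyperbolic spacetime. There are a sharp Cauchy localization $\sP$ on a Hilbert space $\cK$ and an isometry $V:\cH\to\cK$ such that
$$\sA_S(\Delta)=V^*\sP_S(\Delta)V\qquad\mbox{for all $S\in\cC$ and all Borel sets $\Delta\subset S$.}$$
Consequently, the families which satisfy CCC are exactly the compressions of restrictions of sharp Cauchy localizations.
\end{theorem}
\begin{proof}
For each finite nonempty $\alpha\subset\cC$, take $(\cK_\alpha,V_\alpha,\sP_\alpha)$ from Lemma \ref{LFIN}. Choose an ultrafilter on the set of these $\alpha$ which contains $\{\alpha:S\in\alpha\}$ for every $S$. Let $\cK'$ be the Hilbert space ultraproduct of the $\cK_\alpha$, and $V:\cH\to\cK'$ the isometry induced by the $V_\alpha$.

For a bounded Borel function $f$ on $S$, let $\pi_S(f)$ be the ultraproduct of the operators $\int_Sf\,d\sP_\alpha$. Then $\pi_S$ is a unital $*$-homomorphism and $V^*\pi_S(f)V=\sA_S(f)$. The projector $e(\Delta):=\pi_S(1_\Delta)$ does not depend on the choice of $S\supset\Delta$. It is finitely additive on each $S$, and we must now restore $\sigma$-additivity.

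Let $\sP_S$ be the PVM on $S$, not necessarily normalized, which represents $\pi_S$ on $C_0(S)$. Let $K\subset S$ be compact, with a compact neighbourhood $N$ in $S$. A continuous function between $1_K$ and $1_N$ shows that
\begin{equation}\label{SAND}
\sP_S(K)\le e(N)\,,\qquad e(K)\le\sP_S(N)\,.
\end{equation}

\emph{The projector $\sP_S(S)$ does not depend on $S$.} Given $K$, $N$ and $S'\in\cC$, Lemma \ref{LGEO}(b) provides $S''\supset N$ and a compact set $L\supset\varpi(N)$ outside which $t_{S''}=t_{S'}$. Let $L'$ and $L''$ be the parts of $S'$ and $S''$ over $L$. Since $S'\setminus L'=S''\setminus L''$, we have $e(L')=e(L'')$. By (\ref{SAND}),
$$\sP_S(K)\le e(N)\le e(L'')=e(L')\le\sP_{S'}(S')\,.$$
Letting $K\uparrow S$ and exchanging the surfaces proves the claim.

Let $\cK$ be the range of this common projector. Each $\sP_S$ is a normalized PVM in $\cK$. The POVMs $V^*\sP_S(\cdot)V$ and $\sA_S$ agree on $C_0(S)$, so they are equal. In particular $V^*\sP_S(S)V=I$, and hence $V\cH\subset\cK$.

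\emph{The family $\sP$ is coherent.} Let $K\subset S$ and $K'\subset S'$ be causally disjoint compact sets. By Lemma \ref{LGEO}(a), they have disjoint compact neighbourhoods, in $S$ and $S'$ respectively, which lie in one member of $\cC$. So $\sP_S(K)\sP_{S'}(K')=0$ by (\ref{SAND}). If $K\subset S\cap S'$, this applies to every compact $K'\subset S'\setminus K$, and gives $\sP_S(K)\le\sP_{S'}(K)$. Symmetry and regularity yield coherence.

The last assertion follows from Theorem \ref{TCCC}, since a compression of a Cauchy localization is a Cauchy localization.
\end{proof}

\section{Covariant sharp dilations in Minkowski spacetime}\label{SCOV}
The ultrafilter above does not respect symmetries, so the covariant case needs another construction. Let $M=\bM=\bR^{1+d}$ and $\tau=x^0$, and sum over repeated Greek indices. Let $G$ be the orthochronous Poincar\'e group, or the universal cover of its identity component. Its elements are written $\gamma=(a,\Lambda)$, and $\Lambda$ also denotes the corresponding Lorentz matrix.

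A family of POVMs is {\bf covariant} under a strongly continuous unitary representation $U$ of $G$ if $U_\gamma\sA_S(\Delta)U_\gamma^*=\sA_{\gamma S}(\gamma\Delta)$.

We shall need the following lemma. Compare the criterion for achronal localizations in \cite{CDM26}, and the piecewise flat approximations in \cite{LT}.

\begin{lemma}\label{LSHARP}
A Cauchy localization $\sP$ in $\bM$ which is projector valued on all spacelike hyperplanes is sharp.
\end{lemma}
\begin{proof}
Let $\cL_0\subset\cL$ be the lattice generated by the spacelike hyperplanes. Each $X\in\cL_0$ is a finite disjoint union of flat pieces, and $\sP(X)=I$. So $\sP_X$ is a PVM.

Let $S\in\cC$ and $r>0$. Since $|\nabla t_S|<1$, any two values of $t_S$ are interpolated by an affine function of slope less than $1$. By the lattice form of the Stone--Weierstrass theorem, for each $\epsilon>0$ there is $X\in\cL_0$ with $|t_X-t_S|\le\epsilon$ on the ball $|\vec x|\le r+1$. On this ball $|\nabla t_S|\le c<1$, with $c$ independent of $\epsilon$.

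Suppose that $(t_S(\vec x),\vec x)$ and $(t_X(\vec y),\vec y)$ are causally related, and that $|\vec x|\le r$ or $|\vec y|\le r$. Put $s:=\min(1,|\vec x-\vec y|)$. The segment from $\vec x$ to $\vec y$ has an end piece of length $s$ inside the larger ball. Both $t_S$ and $t_X$ are $1$-Lipschitz, so
$$|\vec x-\vec y|\le|t_X(\vec y)-t_S(\vec x)|\le(|\vec x-\vec y|-s)+cs+\epsilon\,.$$
Thus $s\le\epsilon/(1-c)$, and the distance between the two events tends to zero uniformly with $\epsilon$.

Let $f\in C_c(\bM)$ be real and supported in $\{|\vec x|\le r\}$. Uniform continuity and Proposition \ref{PBASIC}(d) give $\|\sP_X(f)-\sP_S(f)\|\to0$ as $\epsilon\to0$. Hence $\sP_S$ is multiplicative on $C_c(\bM)$, and so it is a PVM.
\end{proof}

\begin{theorem}\label{TCOV}
Let $\sA$ be a $U$-covariant Cauchy localization on $\cH$ in $\bM$. There are a strongly continuous unitary representation $W$ of $G$ on a Hilbert space $\cK$, a $W$-covariant, absolutely continuous, sharp Cauchy localization $\sP$ on $\cK$, and an isometry $V:\cH\to\cK$ such that
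$$VU_\gamma=W_\gamma V\,,\qquad\sA_S(\Delta)=V^*\sP_S(\Delta)V\,.$$
\end{theorem}
\begin{proof}
We extract a first-order wave equation from $\sA$, and let $\cK$ be its space of solutions.

\emph{Step 1: the current at a point.} Extend the system of currents of Proposition \ref{PSYS} complex linearly, and put $\sj^{\psi,\psi'}:=\sj^{|\psi'\rangle\langle\psi|}$. By uniqueness, $\sj^{U_\gamma\psi,U_\gamma\psi'}$ is the push-forward of $\sj^{\psi,\psi'}$ under $\gamma$. By (\ref{COAREA}) and polarization, the components of $\sj^{\psi,\psi'}$ have total variation at most $C\|\psi\|\|\psi'\|$ in each time slab of unit height.

Let $\cH^\infty$ be the Fr\'echet space of smooth vectors for the translations, and put $X_\mu\psi:=\partial_\mu U_{-x}\psi|_{x=0}$. This space is dense and $U$-invariant, and $\gamma\mapsto U_\gamma\psi$ is continuous in its topology. For $\psi,\psi'\in\cH^\infty$, covariance gives
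$$\partial_\mu\sj^{\psi,\psi'}=\sj^{X_\mu\psi,\psi'}+\sj^{\psi,X_\mu\psi'}$$
in the sense of distributions. So all derivatives of $\sj^{\psi,\psi'}$ are measures. By Sobolev embedding, $\sj^{\psi,\psi'}$ is a smooth vector field, and its components $q^\mu(\psi,\psi')$ at the origin are continuous Hermitian forms on $\cH^\infty$. They satisfy $\xi_\mu q^\mu\ge0$ for $\xi\ge0$, and
\begin{equation}\label{Q}
q^\mu(U_\Lambda\psi,U_\Lambda\psi')=\Lambda^\mu{}_\nu\,q^\nu(\psi,\psi')\,,\qquad q^\mu(X_\mu\psi,\psi')+q^\mu(\psi,X_\mu\psi')=0\,.
\end{equation}

\emph{Step 2: the coefficients of the equation.} Let $\cN_0$ be the Hilbert space obtained from $(\cH^\infty,q^0)$ by quotient and completion, with canonical map $\psi\mapsto[\psi]$. The forms $q^\mu$ are represented by bounded selfadjoint operators $\alpha^\mu$, with $\alpha^0=I$ and $\xi_\mu\alpha^\mu\ge0$ for $\xi\ge0$. By (\ref{Q}), $D_\Lambda[\psi]:=[U_\Lambda\psi]$ defines a locally bounded, strongly continuous representation with
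$$D_\Lambda^*\alpha^\mu D_\Lambda=\Lambda^\mu{}_\nu\,\alpha^\nu\,.$$

Put $b(\psi):=i\alpha^\mu[X_\mu\psi]$. The second identity in (\ref{Q}) reads $\langle[\psi]|b(\psi')\rangle=\langle b(\psi)|[\psi']\rangle$. So $b(\psi)$ depends only on $[\psi]$, and defines a densely defined symmetric operator. Let $B$ be its closure. Since $X_\mu$ transforms as a covector, the form $q^\mu(\psi,X_\mu\psi')$ is Lorentz invariant. Hence $D_\Lambda^*BD_\Lambda=B$, including domains, and taking adjoints gives $D_\Lambda^*B^*D_\Lambda=B^*$.

The operator $B$ need not be selfadjoint, so we use the standard doubling
$$\cN:=\cN_0\oplus\cN_0\,,\qquad T:=\begin{pmatrix}0&B\\B^*&0\end{pmatrix}\,,\qquad{\rm Dom}(T):={\rm Dom}(B^*)\oplus{\rm Dom}(B)\,.$$
As $B$ is closed and densely defined, $T$ is selfadjoint. Let $\alpha^\mu$ and $D_\Lambda$ act diagonally on $\cN$. Then $D_\Lambda^*TD_\Lambda=T$.

\emph{Step 3: the space of solutions.} Let $\cV$ be the space of smooth maps $u:\bM\to\cN$ with values in ${\rm Dom}(T)$ such that
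\begin{equation}\label{WAVE}
i\alpha^\mu\partial_\mu u=Tu\,,\qquad\|u\|^2:=\int_{\bR^d}\|u(0,\vec x)\|^2_{\cN}\,d^dx<+\infty\,.
\end{equation}
The smooth vector field $j_u^\mu:=\langle u|\alpha^\mu u\rangle_\cN$ is zero or future-directed causal at each point. It is divergence free because $T$ is symmetric, so it is a causal current. By the divergence theorem, its flux through $S$ is $-g(j_u,n_S)\,\nu_S$, where $n_S$ is the future unit normal.

By Lemma \ref{LCUR}(c), these fluxes are coherent and have total mass $\|u\|^2$. In particular $\|\cdot\|$ is a norm on $\cV$. The fluxes are quadratic in $u$, so they define an absolutely continuous Cauchy localization $\sP$ on the completion $\cK$ of $\cV$.

Put $(W_\gamma u)(x):=D_\Lambda u(\gamma^{-1}x)$. The transformation laws of $\alpha^\mu$ and $T$ show that $W_\gamma u$ solves the equation in (\ref{WAVE}), and that its current is the push-forward of $j_u$. So $W$ extends to a unitary representation under which $\sP$ is covariant. As $\gamma$ tends to the identity, $W_\gamma u\to u$ pointwise on $\{x^0=0\}$ with constant $L^2$ norm, hence in $L^2$. Thus $W$ is strongly continuous.

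For $\psi\in\cH^\infty$ define
$$(V\psi)(x):=2^{-1/2}\big([U_{-x}\psi],[U_{-x}\psi]\big)\,.$$
This is a smooth solution of the equation, since $B\subset B^*$, and its current is $\sj^{\psi,\psi}$. So $V$ extends to an isometry with $V^*\sP_SV=\sA_S$. The identity $U_{-x}U_\gamma=U_\Lambda U_{-\gamma^{-1}x}$ gives $VU_\gamma=W_\gamma V$.

\emph{Step 4: sharpness.} For $\vec p\in\bR^d$, the operator $h(\vec p):=\vec\alpha\cdot\vec p+T$ is selfadjoint on ${\rm Dom}(T)$, and it is continuous in $\vec p$ in the norm resolvent sense. For $w\in C_c(\bR^d;\cN)$ and $\chi\in C_c(\bR)$, put
$$u(x):=(2\pi)^{-d/2}\int e^{i\vec p\cdot\vec x}\,e^{-ix^0h(\vec p)}\chi(h(\vec p))\,w(\vec p)\,d^dp\,.$$
Differentiating under the integral and using that $T$ is closed, we get $u\in\cV$. As $\chi\uparrow1$, the data $u(0,\cdot)$ converge in $L^2$ to the inverse Fourier transform of $w$.

Hence restriction to $\{x^0=0\}$ identifies $\cK$ with all of $L^2(\bR^d;\cN)$. On that hyperplane $\sP$ acts by indicator functions, so it is a PVM. By covariance $\sP$ is a PVM on every spacelike hyperplane, and Lemma \ref{LSHARP} completes the proof.
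\end{proof}

\begin{corollary}\label{CFLAT}
A covariant family of normalized POVMs on the spacelike hyperplanes of $\bM$ extends to an absolutely continuous Cauchy localization if and only if it satisfies CCC. The extension is unique and covariant, and it has a covariant sharp dilation.
\end{corollary}
\begin{proof}
Theorem \ref{TCCC} gives necessity, and under CCC it gives an extension. Apply (\ref{COAREA}) with $\sigma=x^0$ and $\sigma=x^0+x^k/2$. This shows that the hyperplanes determine the currents of any extension. So the extension is unique, and hence covariant. By Theorem \ref{TCOV} it is the compression of an absolutely continuous sharp localization, and so it is absolutely continuous.
\end{proof}

In particular, the observables $\mathsf T^g$ of the massive scalar boson, constructed in \cite{DM} from causal kernels, are compressions of covariant sharp Cauchy localizations.

\section{Discussion}\label{SDISC}
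For POVMs on any nonempty family of spacelike Cauchy surfaces, three properties are equivalent: coherent extendability, CCC, and being the compression of a sharp Cauchy localization. GCC is a consequence of them, but Proposition \ref{PEX} shows that it is weaker.

The dilation also bears on two issues raised in \cite{DM}. The first is the state after a measurement. After a L\"uders measurement of $\sP_S$ with outcome $\Delta$, the dilated system is found in $\Delta'$ with certainty. The second is noncommutativity. For causally disjoint regions, Proposition \ref{PBASIC}(a) gives $\sP(\Delta_1)\sP(\Delta_2)=0$, and therefore
$$\sA(\Delta_1)\sA(\Delta_2)=-V^*\sP(\Delta_1)(I-VV^*)\sP(\Delta_2)V\,.$$
The failure of these effects to commute thus comes entirely from the compression. There is no conflict with Hegerfeldt's theorem, because the energy of $W$ is not required to be bounded below.

Three questions are not settled here. Outside the setting of Theorem \ref{TCOV}, we do not know whether an absolutely continuous localization has an absolutely continuous sharp dilation. We have not constructed covariant dilations for the isometry groups of other spacetimes. Finally, we have not shown that the dilation of an achronal localization \cite{C24} can be normalized on maximal achronal sets which are not Cauchy surfaces.

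\appendix
\section{Proof of some lemmata}\label{APP}

\noindent{\bf Proof of Lemma \ref{LGEO}.}
(a) Since $\le$ is closed, sufficiently small compact neighbourhoods of the $K_i$ in $S_i$ are pairwise causally disjoint. Choose them with smooth boundary and apply (F3) to their union.

(b) Let $O\subset\Sigma$ be open and relatively compact, and contain $\varpi(J(K)\cap S')$. This last set contains $\varpi(K)$. The part of $S'$ over $\partial O$ is compact and causally disjoint from $K$. By (a), some $S_1\in\cC$ contains $K$ and has $t_{S_1}=t_{S'}$ near $\partial O$.

Let $S''$ be the graph of the function equal to $t_{S_1}$ on $O$ and to $t_{S'}$ elsewhere. It is smooth and spacelike, and it contains $K$. The region between $S'$ and $S''$ is relatively compact. So by (F1) every inextendible timelike curve starts below $S''$ and ends above it. Such a curve can cross a spacelike graph only upwards. Hence $S''\in\cC$.

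(c) We may assume $N$ relatively compact. The compact set $C:=\partial N\cap J^-(S')$ misses $J^+(K)$. For $p\in K$ and $q\in C$, choose $p'\in I^-(p)$ and $q'\in I^+(q)$ with $p'\not\le q'$. If $q'\le p'$, then $\tau(q)<\tau(p)$. Otherwise (a) gives $S\in\cC$ through $p'$ and $q'$, and then $\tau_S(q)<0<\tau_S(p)$.

In either case, composing with a smooth step function gives $u_{pq}:M\to[0,1]$ with $du_{pq}\ge0$, equal to $1$ near $p$ and to $0$ near $q$. By compactness of $C$, a finite product $u_p$ of these functions equals $1$ near $p$ and $0$ near $C$. For suitable finitely many $p_i\in K$, the function $u:=1-\prod_i(1-u_{p_i})$ equals $1$ on $K$, vanishes near $C$, and has $du\ge0$.

The compact set $\supp u\cap\overline N\cap J^-(S')$ lies in $N$. Take $\beta\in C_c^\infty(N)$ with values in $[0,1]$ and equal to $1$ near this set. Then $\varphi:=\beta u$ has the required properties.\hfill$\Box$

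\medskip
\noindent{\bf Proof of Lemma \ref{LMEAS}.}
The set $O:=(I^+(\Delta)\cup I^-(\Delta))\cap S'$ is open in $S'$. The set $\Delta\cap S'$ is $\nu_{S'}$-measurable, because the images of $\nu_S$ and $\nu_{S'}$ under $\varpi$ have the same null sets.

Any other point $q\in\Delta'$ is joined to some $p\in\Delta$, $p\ne q$, by a null geodesic. Say $p\le q$, and take a point $r$ on this geodesic slightly before $q$. Near $q$, the local future light cone of $r$ is a smooth hypersurface transverse to $S'$. Its interior lies in $I^+(p)$. So $O$ has lower density at least $1/2$ at $q$.

Thus $q$ belongs to the closed set $S'\setminus O$ but is not one of its density points. By Lebesgue's density theorem, such points form a null set.\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{LCUR}.}
(a) and (b). Let $\chi_\epsilon:=\chi(\tau_S/\epsilon)$ be as in the proof of Proposition \ref{PHB}, with $\chi$ nondecreasing. For $\varphi\ge0$, conservation and dominated convergence give
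$$\sj_S(\varphi)=-\lim_{\epsilon\downarrow0}\sj(\chi_\epsilon d\varphi)=\lim_{\epsilon\downarrow0}\sj(\varphi\,d\chi_\epsilon)\ge0\,.$$
So $\sj_S$ is a positive Radon measure. It is carried by $S$, since $\theta_S\varphi$ is smooth when $\supp\varphi$ misses $S$. Clearly $|\sj_S(\varphi)|\le\int|d\varphi(v)|\,dm$ for every $S$.

With $H(s):=\int_{-\infty}^sh\,dt$, Fubini's theorem shows that the right-hand side of (\ref{COAREA}) is $-\sj(H(\sigma)d\varphi)$. This equals the left-hand side by conservation. Taking $\sigma=\tau_S$ and letting $h$ decrease to the indicator function of $\{0\}$ gives $m(S)=0$.

For $\varphi'\in C_c^\infty(M)$ and small $\epsilon$, the function $\tau+\epsilon\varphi'$ is Cauchy temporal. So by (\ref{COAREA}) the fluxes determine $\sj(\varphi\,d\tau)$ and $\sj(\varphi\,d\varphi')$. The forms $\varphi\,d\varphi'$ span all smooth compactly supported one-forms, and so the fluxes determine $\sj$.

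(c) We first show that
\begin{equation}\label{PROP}
\sj_S(K)\le\sj_{S'}(J^+(K)\cap S')\qquad\mbox{for compact $K\subset S\cap I^-(S')$.}
\end{equation}
The compact set $D:=J^+(K)\cap J^-(S')$ meets $J^-(S)$ only in $K$. It therefore misses the closed set $J^-(S)\cap J^+(S')$. Let $N\supset D$ be open and also miss this set, and take $\varphi$ from Lemma \ref{LGEO}(c). On $N$, the function $\theta_S-\theta_{S'}$ is nonnegative and vanishes outside $J^-(S')$. Hence
$$\sj_{S'}(\varphi)-\sj_S(\varphi)=\sj\big((\theta_S-\theta_{S'})d\varphi\big)\ge0\,.$$
This gives $\sj_S(K)\le\sj_{S'}(N\cap S')$, and shrinking $N$ to $D$ proves (\ref{PROP}). Since $m(S)=0$, we also have $\sj_S(\varphi)=\sj(1_{I^-(S)}d\varphi)$. So the time reverse of (\ref{PROP}) holds as well.

Now let $K\subset S$ be any compact set, and let $t>0$ exceed the values of $\tau_{S'}$ on $K$. Put $K_t:=J^+(K)\cap\{\tau_{S'}=t\}$. Applying (\ref{PROP}) and then its time reverse, we get
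$$\sj_S(K)\le\sj_{\{\tau_{S'}=t\}}(K_t)\le\sj_{S'}(J^-(K_t)\cap S')\,.$$
Hence $\sj_S(S)\le\sj_{S'}(S')$. If $K\subset S\cap S'$, every $t>0$ is allowed. By (F1), the compact sets $J^-(K_t)\cap S'$ then decrease to $K$ as $t\downarrow0$, so $\sj_S(K)\le\sj_{S'}(K)$. Symmetry and regularity finish the proof.\hfill$\Box$

\end{document}
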